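\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Superconvergence and cusps from a H\"older estimate]
{Superconvergence and cusp regularity in free probability from an
elementary H\"older estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici, Wang, and Zhong proved superconvergence for free
multiplicative convolution powers on the half-line and on the circle,
and a cube root bound at the zeros of the density of a free convolution
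with an infinitely divisible law. We give short proofs of both theorems.
The main step is a calculus estimate: in logarithmic coordinates, the
multiplicative subordination functions involved are $1/3$-H\"older with
an absolute constant. No analysis of boundary curves is needed, and
several hypotheses of the original theorems can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Consider, for each $n$, free unitary random variables
$U_{n,1},\dots,U_{n,k_n}$ with a common distribution $\nu_n$, where
$k_n\to\infty$. Assume that the distributions $\nu_n^{\boxtimes k_n}$ of
the products
\[
U_{n,1}\cdots U_{n,k_n}
\]
tend weakly to a $\boxtimes$-infinitely divisible law $\mu$. Then there
is a set $D_\mu$, with at most one element, such that on each compact set
disjoint from $D_\mu$ these distributions eventually have densities, and
the densities converge uniformly. Behavior of this kind is known as
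\emph{superconvergence}. Bercovici and Voiculescu \cite{BV95} discovered
it in the free central limit theorem, and it was established for general
additive limit laws in \cite{BWZ18}. For products of unitary or positive
variables, it was obtained in \cite{AWZ} on intervals where the limit
density is positive, and on the whole circle for certain limits. The
general multiplicative result is due to Bercovici, Wang, and Zhong
\cite[Theorems 3.4 and 6.4]{BWZ}.

The same paper extends Biane's theorem \cite{Bi97} on free convolution
with a semicircular law. Let $\mu$ be the free additive or multiplicative
convolution of $\mu_1$ with an infinitely divisible law $\mu_2$ that is
nondegenerate, that is, not a point mass. Then the density of $\mu$ is
$O(|t-t_0|^{1/3})$ on an interval of positivity ending at a zero $t_0$,
unless $t_0$ corresponds under subordination to an atom of $\mu_1$
\cite[Theorems 4.5, 7.4, and 9.4]{BWZ}.

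The proofs in \cite{BWZ} start from a description of the curve that
bounds the range of a subordination function \cite{HW,HZ,Zh}. For
superconvergence, these curves and their parametrizations are shown to
converge. For cusps, one differentiates along the curve in a semicircular
model and then compares the general case with the model, using a
classification of boundary points by Julia--Carath\'eodory derivatives.
Two later papers offer other methods. The argument of \cite{BHWZ} avoids
subordination and allows arbitrary infinitesimal arrays, but it is
confined to points where the limit density is positive. In \cite{BBH},
boundary continuity of subordination functions is deduced from a theorem
of Heins on Denjoy--Wolff points; that method supplies no modulus of
continuity.

In this note we prove the five theorems quoted from \cite{BWZ} by
estimates at interior points. In logarithmic coordinates, each of the
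multiplicative subordination functions in question solves an equation
$W(\zeta)=\zeta+f(W(\zeta))$, and one differentiation gives
\[
|W'(\zeta)|\le1+(\Im\zeta)^{-2/3},
\]
whatever the measures may be. The $\eta$-transforms of convolution powers
are therefore equicontinuous up to the boundary, and superconvergence
follows at once. We do not need $k_n\to\infty$, infinitesimality, or
infinite divisibility of the limit. The same estimate, or its additive
counterpart, yields the cusp theorems by way of the Cauchy--Schwarz
inequality. We obtain $1/3$-H\"older continuity of the density in a full
neighborhood of $t_0$, without the restrictions on the L\'evy measure
imposed in \cite[Theorems 4.5 and 7.4]{BWZ}. From free probability we use
only the basic transforms, the L\'evy--Hin\v cin formulas, and the
existence of subordination functions in the open domain. We do not
revisit the auxiliary results or the appendices of \cite{BWZ}.

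Several ingredients have precedents. Bounding a derivative by the inverse
square of an imaginary part is Biane's idea \cite{Bi97}, and
multiplicative versions along the boundary curve appear in
\cite[Propositions 4.2 and 7.2]{BWZ}. Monotonicity in the angular
variable is exploited in \cite{HZ,Zh}. Ajanki, Erd\H os, and Kr\"uger
\cite{AEK} derive $1/3$-H\"older continuity for quadratic vector
equations from a derivative bound in the open half-plane. Our way of
integrating the bound is that of Hardy and Littlewood
\cite[Theorem 5.1]{Du}. The proof of Proposition \ref{prop:R} is akin to
the two-point stability estimates of random matrix theory; see, for
instance, \cite[Section 5]{EHK}. What appears to be new is the interior
bound with an absolute constant, its use for superconvergence, and the
direct treatment of cusps through Lemma \ref{lem:cauchy}.

Sections \ref{sec:plus}--\ref{sec:cuspplus} concern the half-line: we
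prove the H\"older estimate, then superconvergence, then the cusp
theorem. Sections \ref{sec:T}--\ref{sec:cuspT} take the same three steps
on the circle. Sections \ref{sec:R} and \ref{sec:cuspR} contain the
additive cusp theorem.

\section{Multiplicative free convolution on $\RR_+$}\label{sec:plus}

Let $\HH$ be the open upper half-plane, let
$\St=\{\zeta:0<\Im\zeta<\pi\}$, and let $\Omega=\CC\setminus\RR_+$, where
$\RR_+=[0,\infty)$. On $\Omega$ we use the logarithm whose imaginary
part, $\arg$, lies in $(0,2\pi)$. An analytic function
$h:\HH\to\HH\cup\RR$ has the Nevanlinna representation
\begin{equation}\label{eq:nev}
h(w)=a+\int_{\RR\cup\{\infty\}}\frac{1+tw}{t-w}\,d\tau(t),
\end{equation}
where $a\in\RR$, $\tau$ is a positive measure of mass $\Im h(i)$, and
integrands are defined at $t=\infty$ by continuity. Since
$|t-w|^2\le(1+t^2)(1+|w|^2)$, we have
\begin{equation}\label{eq:im}
\frac{\Im h(w)}{\Im w}=\int\frac{1+t^2}{|t-w|^2}\,d\tau(t)
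\ge\frac{\Im h(i)}{1+|w|^2},\qquad w\in\HH.
\end{equation}
Let $\mathcal N$ be the class of analytic functions on $\Omega$ that are
real on $(-\infty,0)$ and have nonnegative imaginary part on $\HH$. For
$h\in\mathcal N$, the measure $\tau$ is carried by $[0,\infty]$.

Write $\PP_{\RR_+}^*$ for the set of probability measures
$\mu\ne\delta_0$ on $\RR_+$, and put
\begin{equation}\label{eq:m}
m_\mu(z)=\int\frac{d\mu(t)}{1-tz},\qquad
\eta_\mu(z)=1-\frac1{m_\mu(z)}.
\end{equation}
The function $\eta_\mu$ is an analytic self-map of $\Omega$ that
preserves $(-\infty,0)$, tends to $0$ as $z\uparrow0$, and satisfies
$\arg z\le\arg\eta_\mu(z)<\pi$ on $\HH$; see \cite{BB05}. Weak
convergence in $\PP_{\RR_+}^*$ implies locally uniform convergence of
these transforms on $\Omega$. By Stieltjes inversion, if $m_\mu|\HH$
extends continuously to an open set $U\subset(0,\infty)$, then $\mu$ is
absolutely continuous on $\{t:1/t\in U\}$, with density
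\begin{equation}\label{eq:densplus}
p_\mu(t)=\frac1{\pi t}\,\Im m_\mu(1/t).
\end{equation}

The relation $\eta_\mu(z)\Sigma_\mu(\eta_\mu(z))=z$, $z<0$, defines
$\Sigma_\mu$ on an interval $(-\varepsilon,0)$, and
$\Sigma_{\mu_1\boxtimes\mu_2}=\Sigma_{\mu_1}\Sigma_{\mu_2}$ \cite{BV93}.
We quote two standard facts about $\mu_1,\mu_2\in\PP_{\RR_+}^*$ and
$\mu=\mu_1\boxtimes\mu_2$.
\begin{enumerate}
\item We have $\eta_\mu=\eta_{\mu_1}\circ\omega$, where the
\emph{subordination function} $\omega$ is the $\eta$-transform of a
measure in $\PP_{\RR_+}^*$ \cite{Bi98,BB07}.
\item If $\mu_2$ is $\boxtimes$-infinitely divisible, then
$\Sigma_{\mu_2}=e^{-g}$ with $g\in\mathcal N$, and $\Im g(i)>0$ unless
$\mu_2$ is a point mass \cite{BV93}.
\end{enumerate}
For $z<0$ near $0$, we have
$\Sigma_{\mu_1}(\eta_\mu(z))=\omega(z)/\eta_\mu(z)$, and hence
$z=\omega(z)\Sigma_{\mu_2}(\eta_\mu(z))$. Taking logarithms and
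continuing analytically, we find that
\begin{equation}\label{eq:subplus}
\log\omega(z)=\log z+h(\omega(z)),\qquad z\in\HH,
\end{equation}
with $h\in\mathcal N$, in each of the following two cases:
\begin{align}
h(w)&=(k-1)(\log\eta_\nu(w)-\log w)
&&\text{if }\mu_1=\nu,\ \mu_2=\nu^{\boxtimes(k-1)};\label{eq:hpow}\\
h(w)&=g(\eta_{\mu_1}(w))
&&\text{if $\mu_2$ is infinitely divisible.}\label{eq:hid}
\end{align}

For a function $W$ on $\St$ or $\HH$, let $[W]\in[0,\infty]$ be the least
constant such that
\[
|W(\zeta_1)-W(\zeta_2)|\le[W]\,|\zeta_1-\zeta_2|^{1/3}
\quad\text{whenever }0<\Im\zeta_j\le1,\ 0<|\zeta_1-\zeta_2|\le1.
\]
If $[W]$ is finite, then $W$ extends continuously to $\RR$, and the
inequality persists there. Continuous extensions will keep the name of
the original function. The next lemma serves for both multiplicative
convolutions.

\begin{lem}\label{lem:key}
Let $D$ be $\St$ or $\HH$. Suppose that $f:D\to\CC$ and $W:D\to D$ are
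analytic, that $W(\zeta)=\zeta+f(W(\zeta))$ on $D$, and that
\begin{equation}\label{eq:hyp}
\Re f'(w)\le\frac{\Im f(w)}{v+v^3/6},\qquad w\in D,\ v=\Im w.
\end{equation}
Then $|W'(\zeta)|\le1+(\Im\zeta)^{-2/3}$ on $D$, and $[W]\le10$.
\end{lem}

\begin{proof}
Put $y=\Im\zeta$ and $v=\Im W(\zeta)$. The equation gives
$W'\cdot(1-f'(W))=1$ and $\Im f(W)=v-y$. Therefore
\[
\frac1{|W'|}\ge1-\Re f'(W)\ge1-\frac{v-y}{v+v^3/6}
=\frac{y+v^3/6}{v+v^3/6}.
\]
The arithmetic--geometric mean inequality, applied to $y/2$, $y/2$, and
$v^3/6$, shows that $y+v^3/6\ge3(y^2v^3/24)^{1/3}\ge y^{2/3}v$. Thus
$|W'|\le1+y^{-2/3}$.

Now let $0<\Im\zeta_j\le1$ and $0<d=|\zeta_1-\zeta_2|\le1$. Integrate
$W'$ along the polygonal path through $\zeta_1$, $\zeta_1+id$,
$\zeta_2+id$, $\zeta_2$, which lies in $D$. Each vertical side
contributes at most $d+3d^{1/3}$, and the middle side at most
$d+d^{1/3}$. The total is at most $10d^{1/3}$.
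\end{proof}

\begin{prop}\label{prop:plus}
Suppose that $h\in\mathcal N$ and that the analytic map
$\omega:\HH\to\HH$ satisfies \eqref{eq:subplus}. Then
$W(\zeta)=\log\omega(e^\zeta)$, $\zeta\in\St$, satisfies $[W]\le10$. In
particular, $\omega$ extends continuously to $(0,\infty)$ and has no
zeros there.
\end{prop}

\begin{proof}
We have $W=\zeta+f(W)$ with $f(w)=h(e^w)$. For $t\ge0$ and $u\in\RR$, the
distance $|t-e^{u+iv}|$ is a nondecreasing function of $v\in(0,\pi)$. By
\eqref{eq:im}, the quotient $\Im f(u+iv)/\sin v$ is nonincreasing in $v$.
Since $\partial_v\Im f=\Re f'$, this means that
\[
\Re f'(u+iv)\le\cot v\;\Im f(u+iv).
\]
Here $\Im f\ge0$, and $\cot v\le1/(v+v^3/6)$ because $\tan v\ge v+v^3/3$
for $v<\pi/2$, while $\cot v\le0$ for $v\ge\pi/2$. So Lemma
\ref{lem:key} applies.
\end{proof}

\section{Superconvergence on $\RR_+$}\label{sec:superplus}

For $\mu\in\PP_{\RR_+}^*$, set $L_\mu(\zeta)=\log\eta_\mu(e^\zeta)$,
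$\zeta\in\St$. When $[L_\mu]$ is finite, $\eta_\mu|\HH$ extends
continuously to $(0,\infty)$ and we define, as in \cite{BWZ},
\[
D_\mu=\{t>0:\eta_\mu(1/t)=1\}.
\]
Since $m_\mu=1/(1-\eta_\mu)$, the measure $\mu$ is then absolutely
continuous on the open set $(0,\infty)\setminus D_\mu$, with density
\eqref{eq:densplus}.

\begin{lem}\label{lem:powplus}
If $\nu\in\PP_{\RR_+}^*$ and $\mu=\nu^{\boxtimes k}$ for an integer
$k\ge2$, then $[L_\mu]\le21$.
\end{lem}

\begin{proof}
Equations \eqref{eq:subplus} and \eqref{eq:hpow} say that
$W=\zeta+(k-1)(L_\mu-W)$. Hence $L_\mu=(kW-\zeta)/(k-1)$, and Proposition
\ref{prop:plus} gives $[L_\mu]\le(10k+1)/(k-1)\le21$.
\end{proof}

\begin{thm}\label{thm:superplus}
Let $\nu_n\in\PP_{\RR_+}^*$, let $k_n\ge2$ be integers, and assume that
$\mu_n=\nu_n^{\boxtimes k_n}$ tends weakly to $\mu\in\PP_{\RR_+}^*$. Then
$[L_\mu]\le21$. For every compact $K\subset(0,\infty)\setminus D_\mu$,
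the measure $\mu_n$ is absolutely continuous near $K$ for all large $n$,
and $p_{\mu_n}\to p_\mu$ uniformly on $K$.
\end{thm}

\begin{proof}
We have $L_{\mu_n}\to L_\mu$ locally uniformly on $\St$, so the bound of
Lemma \ref{lem:powplus} passes to $L_\mu$. For $x\in\RR$ and $0<y\le1$,
it follows that
\begin{equation}\label{eq:three}
|L_{\mu_n}(x)-L_\mu(x)|\le42y^{1/3}+|L_{\mu_n}(x+iy)-L_\mu(x+iy)|.
\end{equation}
Letting $n\to\infty$ and then $y\downarrow0$, we see that
$L_{\mu_n}\to L_\mu$ uniformly on compact subsets of $\RR$. Thus
$\eta_{\mu_n}(1/t)\to\eta_\mu(1/t)$ uniformly for $t\in K$. The limit is
bounded away from $1$ on $K$. Hence $K\cap D_{\mu_n}=\varnothing$ for
large $n$, and $m_{\mu_n}(1/t)\to m_\mu(1/t)$ uniformly on $K$. Now apply
\eqref{eq:densplus}.
\end{proof}

\begin{rem}\label{rem:single}
This contains \cite[Theorem 3.4]{BWZ}, where $k_n\to\infty$ and $\mu$ is
infinitely divisible. The known fact that $D_\mu$ then has at most one
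point was not needed, but it is quickly recovered. Take $\mu_1=\delta_1$
and $\mu_2=\mu$ in \eqref{eq:hid}, so that $\omega=\eta_\mu$ and $h=g$.
If $t\in D_\mu$, then \eqref{eq:subplus} shows that $g\to\log t$ along
the curve $\eta_\mu(t^{-1}+iy)$, $y\downarrow0$, which ends at $1$. By
Lindel\"of's theorem on asymptotic values, applied to the bounded
function $1/(g+i)$, the nontangential limit of $g$ at $1$ is $\log t$.
This determines $t$.
\end{rem}

\section{Cusps on $\RR_+$}\label{sec:cuspplus}

For a probability measure $\lambda$ on $\CC$ and $w$ outside its support,
put
\[
G_\lambda(w)=\int\frac{d\lambda(t)}{w-t},\qquad
J_\lambda(w)=\int\frac{d\lambda(t)}{|w-t|^2}.
\]
The following lemma transfers regularity from a subordination function to
a density. It is used for all three convolutions, and it is the only
place where atoms play a role.

\begin{lem}\label{lem:cauchy}
Suppose that $J_\lambda\le C(1+|G_\lambda|^2)$ on a set
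$E\subset\CC\setminus\operatorname{supp}\lambda$, and that
$\alpha\in\CC$ is not an atom of $\lambda$. Then, for some $\delta>0$,
the functions $G_\lambda$ and $J_\lambda$ are bounded and $G_\lambda$ is
Lipschitz on $\{w\in E:|w-\alpha|<\delta\}$.
\end{lem}

\begin{proof}
Choose $\delta$ so that the disk $B=\{t:|t-\alpha|<2\delta\}$ satisfies
$C\lambda(B)\le1/4$. If $w\in E$ and $|w-\alpha|<\delta$, then the
Cauchy--Schwarz inequality on $B$ gives
\[
|G_\lambda(w)|\le\frac1\delta+\sqrt{\lambda(B)J_\lambda(w)}
\le\frac1\delta+\frac{1+|G_\lambda(w)|}2.
\]
So $G_\lambda$ is bounded at these points, and by hypothesis so is
$J_\lambda$. By Cauchy--Schwarz again,
$|G_\lambda(w_1)-G_\lambda(w_2)|
\le|w_1-w_2|\sqrt{J_\lambda(w_1)J_\lambda(w_2)}$.
\end{proof}

\begin{thm}\label{thm:cuspplus}
Let $\mu=\mu_1\boxtimes\mu_2$, where $\mu_1,\mu_2\in\PP_{\RR_+}^*$ and
$\mu_2$ is nondegenerate and $\boxtimes$-infinitely divisible, and let
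$\omega$ be the subordination function. Suppose that $t_0>0$ and that
$\alpha=1/\omega(1/t_0)$ is not an atom of $\mu_1$. Then, on a
neighborhood of $t_0$, the measure $\mu$ is absolutely continuous with a
$1/3$-H\"older density, and $p_\mu(t)=0$ exactly when $\omega(1/t)$ is
real. In particular, if $p_\mu(t_0)=0$, then
$p_\mu(t)=O(|t-t_0|^{1/3})$.
\end{thm}

\begin{proof}
Let $z$ range over $V=\{z\in\HH:|z-1/t_0|<\varepsilon\}$, with
$\varepsilon$ small. We abbreviate $\omega=\omega(z)$, $w=1/\omega$,
$m=m_\mu(z)$, and $\eta=\eta_\mu(z)$; the constants $C_j$ do not depend
on $z$. By Proposition \ref{prop:plus}, both $\omega$ and $w$ are bounded
and $1/3$-H\"older on $V$. By \eqref{eq:subplus} and \eqref{eq:hid},
\[
\arg\omega-\arg z=\Im h(\omega)=\Im g(\eta).
\]
If $\omega(1/t_0)$ were negative, letting $z\to1/t_0$ would give $\pi=0$,
because $h$ is real on $(-\infty,0)$. So, for small $\varepsilon$, the
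angle $\arg\omega$ stays away from $\pi$, and
$\arg\omega\le C_1\Im\omega$. With $s=\Im g(i)>0$, inequality
\eqref{eq:im} now yields
\begin{equation}\label{eq:imm}
C_1\Im\omega\ge\Im g(\eta)\ge\frac{s\,\Im\eta}{1+|\eta|^2}
=\frac{s\,\Im m}{|m|^2+|m-1|^2}.
\end{equation}
Subordination says that $m=m_{\mu_1}(\omega)=wG_{\mu_1}(w)$. Using
\eqref{eq:imm} and $\Im m>0$, we get
\[
J_{\mu_1}(w)=\frac{\Im G_{\mu_1}(w)}{-\Im w}
=|\omega|^2\frac{\Im(\omega m)}{\Im\omega}
\le|\omega|^3\frac{\Im m}{\Im\omega}+|\omega|^2|m|
\le C_2(1+|G_{\mu_1}(w)|^2).
\]
Apply Lemma \ref{lem:cauchy} with $E=w(V)$. After a further reduction of
$\varepsilon$, the function $m=wG_{\mu_1}(w)$ is bounded and
$1/3$-H\"older on $V$, and thus extends in the same way to $\overline V$.
The regularity assertion follows from \eqref{eq:densplus}. If
$\omega(1/t)$ is real, then $p_\mu(t)=0$ by \eqref{eq:imm}. Otherwise
$m_\mu(1/t)=m_{\mu_1}(\omega(1/t))\in\HH$, and $p_\mu(t)>0$.
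\end{proof}

\begin{rem}
In \cite{BWZ}, the function $\omega$ is called $\eta_{\rho_1}$, and the
density considered is $tp_\mu(t)$. Thus Theorem \ref{thm:cuspplus}
contains \cite[Theorem 4.5]{BWZ}. It also covers L\'evy measures
concentrated on $\{0,\infty\}$, which are excluded there.
\end{rem}

\section{Multiplicative free convolution on $\TT$}\label{sec:T}

Let $\DD$ be the open unit disk, $\PP_\TT$ the set of probability
measures on $\TT=\partial\DD$, and $\PP_\TT^*$ the set of those with
nonzero mean. For $\mu\in\PP_\TT$, formula \eqref{eq:m} defines $m_\mu$
and $\eta_\mu$ on $\DD$, and
\begin{equation}\label{eq:poisson}
|m_\mu(z)|^2(1-|\eta_\mu(z)|^2)=2\Re m_\mu(z)-1
=\int_\TT\frac{1-|z|^2}{|1-tz|^2}\,d\mu(t).
\end{equation}
So $\eta_\mu$ is a self-map of $\DD$ that fixes $0$. Weak convergence
again implies locally uniform convergence of the transforms. The right
side of \eqref{eq:poisson} is a Poisson integral. Hence, if $m_\mu$
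extends continuously to an open set $U\subset\TT$, then $\mu$ is
absolutely continuous on $\{t:1/t\in U\}$, and its density with respect
to arclength is
\begin{equation}\label{eq:densT}
p_\mu(t)=\frac1{2\pi}\bigl(2\Re m_\mu(1/t)-1\bigr).
\end{equation}

The role of \eqref{eq:subplus} is now played by the equation
\begin{equation}\label{eq:subT}
\omega(z)=z\,e^{-h(\omega(z))},\qquad z\in\DD,
\end{equation}
where $\omega:\DD\to\DD$ and $h:\DD\to\CC$ are analytic and $\Re h\ge0$.
It arises in two ways.
\begin{enumerate}
\item Real convolution powers of $\nu\in\PP_\TT^*$ are constructed as
follows \cite{BB05}. The function $\eta_{\nu\boxtimes\nu}(z)/z$ has no
zeros, so $\eta_{\nu\boxtimes\nu}(z)=ze^{-u(z)}$ with $\Re u\ge0$. For
real $k=2\ell\ge2$, the measure $\nu^{\boxtimes k}$ has $\eta$-transform
$\eta_{\nu\boxtimes\nu}\circ\omega$, where $\omega$ solves
\eqref{eq:subT} with $h=(\ell-1)u$. Changing the branch $u$ rotates this
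measure, and for integer $k$ a suitable branch gives the usual power. Our
estimates hold for every branch.
\item Let $\mu=\mu_1\boxtimes\mu_2$ with $\mu_1,\mu_2\in\PP_\TT^*$. Then
$\eta_\mu=\eta_{\mu_1}\circ\omega$ for an analytic subordination function
$\omega:\DD\to\DD$ with $\omega(0)=0$ \cite{Bi98,BB07}. The
$\Sigma$-transforms are now defined near $0$, and
$z=\omega(z)\Sigma_{\mu_2}(\eta_\mu(z))$ as in Section \ref{sec:plus}. If
$\mu_2$ is $\boxtimes$-infinitely divisible, then $\Sigma_{\mu_2}=e^g$,
where $g$ is analytic on $\DD$, $\Re g\ge0$, and $\Re g(0)>0$ unless
$\mu_2$ is a point mass \cite{BV92}. So \eqref{eq:subT} holds with
$h=g\circ\eta_{\mu_1}$.
\end{enumerate}

\begin{prop}\label{prop:T}
If $\omega$ and $h$ are as in \eqref{eq:subT}, then
$W(\zeta)=\zeta+ih(\omega(e^{i\zeta}))$, $\zeta\in\HH$, satisfies
$e^{iW(\zeta)}=\omega(e^{i\zeta})$ and $[W]\le10$. In particular,
$\omega$ extends continuously to $\TT$ and has no zeros there.
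\end{prop}

\begin{proof}
The first identity restates \eqref{eq:subT}. Thus $W$ maps $\HH$ to
$\HH$, and $W=\zeta+f(W)$ with $f(w)=ih(e^{iw})$. The Schwarz--Pick
inequality $|h'(z)|\le2\Re h(z)/(1-|z|^2)$ gives, for $v=\Im w>0$,
\[
|f'(w)|\le\frac{2e^{-v}}{1-e^{-2v}}\,\Im f(w)=\frac{\Im f(w)}{\sinh v}.
\]
Since $\sinh v\ge v+v^3/6$, Lemma \ref{lem:key} applies.
\end{proof}

\section{Superconvergence on $\TT$}\label{sec:superT}

For $\mu\in\PP_\TT$, set $E_\mu(\zeta)=\eta_\mu(e^{i\zeta})$,
$\zeta\in\HH$. When $[E_\mu]$ is finite, $\eta_\mu$ extends continuously
to $\overline\DD$, and $\mu$ is absolutely continuous, with density
\eqref{eq:densT}, outside the closed set
$D_\mu=\{t\in\TT:\eta_\mu(1/t)=1\}$.

\begin{lem}\label{lem:powT}
If $\nu\in\PP_\TT^*$ and $\mu=\nu^{\boxtimes k}$ for a real number
$k\ge4$, then $[E_\mu]\le21$.
\end{lem}

\begin{proof}
Put $\ell=k/2\ge2$, and let $W$ be given by Proposition \ref{prop:T} for
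$h=(\ell-1)u$. Writing $\omega=\omega(e^{i\zeta})$, we have
$W-\zeta=i(\ell-1)u(\omega)$, and so
\[
E_\mu=\omega e^{-u(\omega)}=e^{iL},\qquad L=\frac{\ell W-\zeta}{\ell-1}.
\]
Here $[L]\le(10\ell+1)/(\ell-1)\le21$. Since $|E_\mu|<1$, the values of
$L$ lie in $\HH$, where $w\mapsto e^{iw}$ is $1$-Lipschitz.
\end{proof}

\begin{thm}\label{thm:superT}
Let $\nu_n\in\PP_\TT^*$, let $k_n\ge4$ be real numbers, and assume that
$\mu_n=\nu_n^{\boxtimes k_n}$ tends weakly to $\mu\in\PP_\TT$. Then
$[E_\mu]\le21$. For every compact $K\subset\TT\setminus D_\mu$, including
$K=\TT$ when $D_\mu$ is empty, the measure $\mu_n$ is absolutely
continuous near $K$ for all large $n$, and $p_{\mu_n}\to p_\mu$ uniformly
on $K$.
\end{thm}

\begin{proof}
We have $E_{\mu_n}\to E_\mu$ locally uniformly on $\HH$. By Lemma
\ref{lem:powT}, $[E_\mu]\le21$ and \eqref{eq:three} holds with $E$ in
place of $L$. Therefore $\eta_{\mu_n}\to\eta_\mu$ uniformly on $\TT$.
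Since $\eta_\mu(1/t)$ is bounded away from $1$ for $t\in K$, we have
$K\cap D_{\mu_n}=\varnothing$ for large $n$, and
$m_{\mu_n}(1/t)\to m_\mu(1/t)$ uniformly on $K$. Now apply
\eqref{eq:densT}.
\end{proof}

\begin{rem}
In \cite[Theorem 6.4]{BWZ}, one has $k_n\to\infty$, so that result
follows on discarding finitely many terms. There $\mu\in\PP_\TT^*$ is
infinitely divisible, and the argument of Remark \ref{rem:single},
applied to the bounded function $e^{-g}$, shows that $D_\mu$ has at most
one point. Theorem \ref{thm:superT} also allows the Haar measure as a
limit, a case studied separately in \cite{AWZ}.
\end{rem}

\section{Cusps on $\TT$}\label{sec:cuspT}

On the circle, the hypothesis of Lemma \ref{lem:cauchy} can be read off
from \eqref{eq:poisson}.

\begin{thm}\label{thm:cuspT}
Let $\mu=\mu_1\boxtimes\mu_2$, where $\mu_1,\mu_2\in\PP_\TT^*$ and
$\mu_2$ is nondegenerate and $\boxtimes$-infinitely divisible, and let
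$\omega$ be the subordination function. Suppose that $t_0\in\TT$ and that
$\alpha=1/\omega(1/t_0)$ is not an atom of $\mu_1$. Then, on a
neighborhood of $t_0$, the measure $\mu$ is absolutely continuous with a
$1/3$-H\"older density, and $p_\mu(t)=0$ exactly when $|\omega(1/t)|=1$.
In particular, if $p_\mu(t_0)=0$, then $p_\mu(t)=O(|t-t_0|^{1/3})$.
\end{thm}

\begin{proof}
Let $z$ range over $V=\{z\in\DD:|z-1/t_0|<\varepsilon\}$, with
$\varepsilon$ small. Put $w=1/\omega(z)$, $\eta=\eta_\mu(z)$, and
$m=m_\mu(z)=wG_{\mu_1}(w)$. Then $|w|>1$, and $w$ is bounded and
$1/3$-H\"older on $V$ by Proposition \ref{prop:T}. Let $s=\Re g(0)>0$.
From \eqref{eq:subT} and Harnack's inequality we get
\[
\frac{|w|^2-1}2\ge\log|w|\ge\Re g(\eta)
\ge s\,\frac{1-|\eta|}{1+|\eta|}\ge\frac s4(1-|\eta|^2).
\]
Formula \eqref{eq:poisson}, for $\mu_1$ at the point $\omega(z)$, then
gives
\[
(|w|^2-1)J_{\mu_1}(w)=2\Re m-1=|m|^2(1-|\eta|^2)
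\le\frac2s|m|^2(|w|^2-1).
\]
Thus $J_{\mu_1}(w)\le(2/s)|w|^2|G_{\mu_1}(w)|^2$. By Lemma
\ref{lem:cauchy}, after $\varepsilon$ is reduced, $J_{\mu_1}(w)$ is
bounded and $m$ is $1/3$-H\"older on $V$. The regularity assertion
follows from \eqref{eq:densT}. Since also $J_{\mu_1}(w)\ge(1+|w|)^{-2}$,
the quantities $2\Re m-1$ and $|w|^2-1$ are comparable on $V$. This
identifies the zeros of $p_\mu$.
\end{proof}

\begin{rem}
This contains \cite[Theorem 7.4]{BWZ}, in which the L\'evy measure of
$\mu_2$ is also required to have a nonzero first moment.
\end{rem}

\section{Additive free convolution on $\RR$}\label{sec:R}

For a probability measure $\mu$ on $\RR$, the function $F_\mu=1/G_\mu$
maps $\HH$ to $\HH$. If $G_\mu|\HH$ extends continuously to an open
subset of $\RR$, then $\mu$ is absolutely continuous there, with density
$p_\mu=-\pi^{-1}\Im G_\mu$. The Voiculescu transform $\varphi_\mu$
satisfies $F_\mu(z)+\varphi_\mu(F_\mu(z))=z$ for $z=iy$ with $y$ large,
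and $\varphi_{\mu_1\boxplus\mu_2}=\varphi_{\mu_1}+\varphi_{\mu_2}$. If
$\mu_2$ is nondegenerate and $\boxplus$-infinitely divisible, then
$g=-\varphi_{\mu_2}$ extends to an analytic self-map of $\HH$
\cite{BV93}.

For $\mu=\mu_1\boxplus\mu_2$, there is an analytic subordination function
$\omega:\HH\to\HH$ with $F_\mu=F_{\mu_1}\circ\omega$ and
$\omega(iy)/iy\to1$ as $y\to\infty$ \cite{Bi98,BB07}. The identities
above give $z=\omega(z)+\varphi_{\mu_2}(F_\mu(z))$ for $z=iy$ with $y$
large. For $\mu_2$ as above, analytic continuation yields
\begin{equation}\label{eq:subR}
\omega(z)=z+h(\omega(z)),\qquad z\in\HH,
\end{equation}
with $h=g\circ F_{\mu_1}$. The H\"older constant now depends on $h$, and
it is quickest to compare two points directly.

\begin{prop}\label{prop:R}
Suppose that $h,\omega:\HH\to\HH$ are analytic, that \eqref{eq:subR}
holds, and that $\omega(iy)/iy\to1$ as $y\to\infty$. Then $\omega$ is
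bounded and $1/3$-H\"older on each bounded subset of $\HH$. In
particular, it extends continuously to $\RR$.
\end{prop}

\begin{proof}
Represent $h$ as in \eqref{eq:nev}. By \eqref{eq:im} and \eqref{eq:subR},
$\tau(\{\infty\})\le1-y/\Im\omega(iy)$, which tends to $0$. So $\tau$ is
a nonzero measure on $\RR$. Given $z_1,z_2\in\HH$, put $w_j=\omega(z_j)$
and $a_j(t)=\sqrt{1+t^2}/(t-w_j)$. Then
\[
\int|a_j|^2\,d\tau=\frac{\Im h(w_j)}{\Im w_j}\le1,\qquad
z_1-z_2=(w_1-w_2)\Bigl(1-\int a_1a_2\,d\tau\Bigr).
\]
The first relation implies that
\[
\Re\Bigl(1-\int a_1a_2\,d\tau\Bigr)
\ge\frac12\int|a_1-\overline{a_2}|^2\,d\tau
=\frac12\int\frac{(1+t^2)\,|w_1-\overline{w_2}|^2}
{|t-w_1|^2|t-w_2|^2}\,d\tau(t).
\]
Since $|w_1-\overline{w_2}|\ge|w_1-w_2|$, the second relation gives
\[
|z_1-z_2|\ge\frac{c\,|w_1-w_2|^3}{(1+|w_1|^2)(1+|w_2|^2)},\qquad
c=\frac12\int\frac{d\tau(t)}{1+t^2}>0.
\]
For $z_2=i$, the right side tends to infinity with $|w_1|$. Hence
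$\omega$ is bounded on bounded sets, and on such sets the last inequality
is the required H\"older bound.
\end{proof}

\section{Cusps on $\RR$}\label{sec:cuspR}

It remains to combine Proposition \ref{prop:R} with Lemma
\ref{lem:cauchy}. The result contains \cite[Theorem 9.4]{BWZ}, where
$\omega$ is called $F_{\rho_1}$.

\begin{thm}\label{thm:cuspR}
Let $\mu=\mu_1\boxplus\mu_2$, where $\mu_1,\mu_2$ are probability
measures on $\RR$ and $\mu_2$ is nondegenerate and $\boxplus$-infinitely
divisible, and let $\omega$ be the subordination function. Suppose that
$t_0\in\RR$ and that $\alpha=\omega(t_0)$ is not an atom of $\mu_1$.
Then, on a neighborhood of $t_0$, the measure $\mu$ is absolutely
continuous with a $1/3$-H\"older density, and $p_\mu(t)=0$ exactly when
$\omega(t)$ is real. In particular, if $\omega(t_0)$ is real, then
$p_\mu(t)=O(|t-t_0|^{1/3})$.
\end{thm}

\begin{proof}
For $z\in\HH$, put $w=\omega(z)$ and $G=G_\mu(z)=G_{\mu_1}(w)$, so that
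$-\Im G=J_{\mu_1}(w)\Im w$. Let $s=\Im g(i)>0$. By \eqref{eq:subR} and
\eqref{eq:im},
\[
\Im w\ge\Im g(1/G)\ge\frac{-s\,\Im G}{1+|G|^2}
=\frac{s\,J_{\mu_1}(w)\,\Im w}{1+|G|^2}.
\]
Thus $J_{\mu_1}\le s^{-1}(1+|G_{\mu_1}|^2)$ on $\omega(\HH)$. By Lemma
\ref{lem:cauchy} and Proposition \ref{prop:R}, the function
$G_\mu=G_{\mu_1}\circ\omega$ is bounded and $1/3$-H\"older on a half-disk
centered at $t_0$. Stieltjes inversion gives the regularity assertion. If
$\omega(t)$ is real, the displayed inequality shows that $p_\mu(t)=0$.
Otherwise $p_\mu(t)=-\pi^{-1}\Im G_{\mu_1}(\omega(t))>0$.
\end{proof}

\end{document}
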